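# Berry–Esseen bounds and limit theory for point processes in manifolds and rectifiable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a sum of scores over an i.i.d. or Poisson sample of size $n$ in $\mathbb R^d$, each score being determined by the sample inside a random ball. When $\operatorname{Var}H$ grows linearly, we bound the Kolmogorov distance from $H$ to the normal by a truncated third moment of a typical score, weighted by the size of its ball. This gives the rate $n^{-1/2}$ under a third moment and $n^{1-p/2}$ under a moment of order $p\in(2,3)$. Both rates are optimal, and the sampling distribution need only be nonatomic. We deduce variance asymptotics and a central limit theorem for samples from an arbitrary density on a rectifiable set, under a weighted second moment condition. The results are applied to estimators of dimension and entropy.

*Keywords:* Berry–Esseen bound, stabilization, manifolds, rectifiable sets, dimension estimators, entropy estimators.

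## 1. Introduction

Many statistics of a point cloud $\mathcal Y_n=\{Y_1,\dots,Y_n\}$, including estimators of its intrinsic dimension and entropy, have the form
$$\sum_{i=1}^n\xi(Y_i,\mathcal Y_n),\tag{1.1}$$
where the $i$th score depends only on the points near $Y_i$. Penrose and Yukich [12] developed the limit theory of (1.1) for samples on an $m$-dimensional $C^1$ manifold. Their central limit theorem (Theorem 3.2 there) needs a bounded, a.e. continuous, compactly supported density. For nearest neighbor scores the density must also be bounded below, on a support satisfying a cone condition. A moment of order $p>2$ is required, uniformly over locations and over inserted points. That theorem has no rate. For Poisson samples and $p>3$, their Theorem 3.3 gives the rate $(\log n)^{3m}n^{-1/2}$.

Later work, following Last, Peccati and Schulte [9], removed the logarithm at the cost of higher moments. Lachièze-Rey, Schulte and Yukich [8] obtain the Kolmogorov rate $n^{-1/2}$ for Poisson and binomial input. They assume uniform moments of order $4+\varepsilon$, exponential stabilization and a growth condition on the sampling measure. Trauthwein and Yukich [16] weaken stabilization for Poisson input, assuming fifth moments of the scores. For Poisson functionals with moments of order $p\in(2,4]$, Trauthwein [15] obtains the rate $n^{2/p-1}$, which is $n^{-1/3}$ at $p=3$, and leaves its optimality open. For nearest neighbor statistics with an essentially arbitrary sampling law, Chatterjee [3] obtains the Wasserstein rate $n^{4/p-1/2}$ when $p\ge8$.

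We show that sums such as (1.1) obey the same rates as sums of independent variables. Theorem 3.1 gives $n^{1-p/2}$ for $2<p\le3$, for both kinds of input and any nonatomic law. Its moment conditions concern only a typical point of the sample. Theorem 3.2 contains the central limit theorem of [12], removes all conditions on the density, and replaces the manifold by a rectifiable set. Applications are stated first, in Section 2.

The proof uses Stein's method and the covariance identity of [3, 7]. Applying this identity twice leaves error terms of third order, each multiplied by the indicator that the statistic lies in a short random interval. We bound these terms by a concentration inequality, an approach used for fixed dependency neighborhoods by Chen and Shao [5] and for exchangeable pairs by Shao and Su [13]. Two new estimates make this possible for random neighborhoods. One is a bound on products of difference operators that costs no extra moments of the score (Lemma 5.1). The other is a concentration inequality that holds in the presence of a local random weight (Step 4 in Section 6.1).

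## 2. Stochastic functionals on manifolds

### 2.1. Terminology and definitions

Let $B_s(x)$ be the closed Euclidean ball of radius $s$ about $x$. Regard $\mathbb R^m$ as a subspace of $\mathbb R^d$, and let $\omega_m$ be the volume of its unit ball. For locally finite $\mathcal X$, let $N_j(x,\mathcal X)$ be the distance from $x$ to its $j$th nearest neighbor in $\mathcal X\setminus\{x\}$. We put $N_0=0$, and $N_j=\infty$ if there are fewer than $j$ such points.

Throughout, $\mu$ is a nonatomic probability measure on $\mathbb R^d$, the $Y_i$ are i.i.d. with law $\mu$, and $\mathcal P_n$ is a Poisson process with intensity $n\mu$. We say that $\mu$ has *no ties* if $P(|Y_2-Y_1|=|Y_3-Y_1|)=0$. With $\Phi$ the standard normal distribution function, put
$$d_K(F):=\sup_t\big|P\big(F-EF\le t\sqrt{\operatorname{Var}F}\big)-\Phi(t)\big|,\qquad 
\varepsilon_n(q):=\begin{cases}n^{1-q/2},&2<q<3,\\ n^{-1/2}\log n,&q=3,\\ n^{-1/2},&q>3.\end{cases}$$

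In this section $\mathcal M$ is an $m$-dimensional $C^1$ submanifold of $\mathbb R^d$ which is also a closed set. We take $\mu(dy)=\kappa(y)\,dy$, where $dy$ is $m$-dimensional Hausdorff measure on $\mathcal M$. As in [12], write $\kappa\in\mathbb P_b$ if $\kappa$ is bounded with compact support $\mathcal K$. Since $\mathcal K$ is covered by finitely many bi-Lipschitz charts, we then have
$$\mu(B_s(x))\le Cs^m,\qquad x\in\mathcal K,\ s>0.\tag{2.1}$$
Write $\kappa\in\mathbb P_c$ if in addition $\kappa$ is bounded away from zero on $\mathcal K$ and
$$\mu(B_s(x))\ge C^{-1}s^m,\qquad x\in\mathcal K,\ 0<s\le\operatorname{diam}\mathcal K.\tag{2.2}$$
For $\kappa\in\mathbb P_c$, Lemma 4.3 of [12] provides $\rho_1>0$ such that
$$\mu(B_s(x)\setminus B_{u}(x))\le C(s^m-u^m),\qquad x\in\mathcal K,\ 0<u<s<\rho_1.\tag{2.3}$$

### 2.2. Estimators of intrinsic dimension

For $k\ge3$ let
$$\zeta_k(y,\mathcal Y):=(k-2)\Big(\sum_{j=1}^{k-1}\log\frac{N_k(y,\mathcal Y)}{N_j(y,\mathcal Y)}\Big)^{-1},$$
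with $\zeta_k=0$ if $N_k=\infty$. The Levina–Bickel estimator [10] is $\hat m_k:=n^{-1}\sum_i\zeta_k(Y_i,\mathcal Y_n)$. On a manifold it can be infinite with positive probability. Following [12], let $\hat m_{k,\rho}$ be the same average with $\zeta_k$ replaced by $\zeta_k\mathbf 1\{N_k<\rho\}$.

**Theorem 2.1.** *Let $\kappa\in\mathbb P_c$, $0<\rho<\rho_1$ and $k\ge4$. Then $\hat m_k\to m$ a.s., and $n\operatorname{Var}\hat m_{k,\rho}$ tends to a positive finite constant depending only on $k$ and $m$. Moreover*
$$d_K(\hat m_{k,\rho})=O(n^{-1/2})\ \text{ if }k\ge5,\qquad d_K(\hat m_{4,\rho})=O(n^{-1/2}\log n).$$
*The same rates hold for $\hat m_k$ when it is standardized by the mean and variance of $\hat m_{k,\rho}$.*

**Remarks.** (i) (*Relation to previous work.*) In [12], almost sure consistency needs $k\ge11$. The central limit theorem there needs $k\ge7$ and a.e. continuous $\kappa$, and has no rate. The Wasserstein rate in [3] is $n^{(9-k)/(2k-2)}$, for $k>9$.

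(ii) (*The range of $k$ is sharp.*) Let $\mu$ be uniform on a cube in $\mathbb R^m$. Given that $B_{N_k}(Y_1)$ lies in the cube and $N_k<\rho$, the variable $(k-2)m/\zeta_k$ has the Gamma$(k-1,1)$ law. Hence $\operatorname{Var}\hat m_{3,\rho}=\infty$ for all $n\ge4$.

### 2.3. Estimators of intrinsic entropy

With $\gamma$ denoting Euler's constant, the nearest neighbor statistics used to estimate Shannon and Rényi entropies are
$$L_n:=\sum_{i=1}^n\log\big(e^\gamma\omega_m\,nN_1(Y_i,\mathcal Y_n)^m\big),\qquad R_n^\alpha:=\sum_{i=1}^n\big(n^{1/m}N_1(Y_i,\mathcal Y_n)\big)^\alpha .$$

**Theorem 2.2.** *Suppose $\kappa\in\mathbb P_b$, $\mu$ has no ties, and $-m/2<\alpha<0$. Then $n^{-1}\operatorname{Var}L_n$ and $n^{-1}\operatorname{Var}R_n^\alpha$ have positive finite limits, and*
$$d_K(L_n)=O(n^{-1/2}),\qquad d_K(R_n^\alpha)=O\big(\varepsilon_n(m/|\alpha|)\big).$$

The corresponding central limit theorems in [12] assume that $\kappa\in\mathbb P_c$ is a.e. continuous, and give no rate. Here $\kappa$ may approach zero and may be discontinuous everywhere on its support.

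## 3. General limit theorems

A *ball about $x$* is either $B_s(x)$ with $0\le s\le\infty$, or its interior with $s>0$. Balls about $x$ are totally ordered by inclusion.

A *local score* is a pair $(\xi,S)$ of measurable maps, defined for finite $\mathcal X\subset\mathbb R^d$ and $x\in\mathcal X$. Here $\xi(x,\mathcal X)$ is real, $S(x,\mathcal X)$ is a ball about $x$, and we require that
$$\mathcal X'\cap S(x,\mathcal X)=\mathcal X\cap S(x,\mathcal X)\ \Longrightarrow\ \xi(x,\mathcal X')=\xi(x,\mathcal X)\ \text{ and }\ S(x,\mathcal X')=S(x,\mathcal X).$$
The *size* of the ball is
$$\Lambda(x,\mathcal X):=\operatorname{card}\big(\mathcal X\cap S(x,\mathcal X)\big)+n\mu\big(S(x,\mathcal X)\big)\ \ge1 .$$
For a point process $\mathcal X$, write $\langle g\rangle:=n^{-1}E\sum_{x\in\mathcal X}g(x,\mathcal X)$. When $\mathcal X=\mathcal Y_n$ this is just $Eg(Y_1,\mathcal Y_n)$.

**Theorem 3.1** (Berry–Esseen bound). *Let $\mu$ be any nonatomic probability measure on $\mathbb R^d$, and let $\mathcal X$ be $\mathcal Y_n$ or $\mathcal P_n$. Let $(\xi,S)$ be a local score and $H:=\sum_{x\in\mathcal X}\xi(x,\mathcal X)$. Suppose that for some $p>2$ and $A\ge1$,*
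$$\langle|\xi|^p\Lambda^{10}\rangle+\langle\Lambda^{27}\rangle\le A,\qquad\operatorname{Var}H\ge n/A.\tag{3.1}$$
*Then there is $C=C(d,p,A)$ such that*
$$d_K(H)\le C\big(n^{-1/2}+\beta\big),\qquad\beta:=\big\langle\xi^2\Lambda^{10}\min(1,|\xi|/\sqrt n)\big\rangle.\tag{3.2}$$
*In particular, $d_K(H)\le C'n^{1-p/2}$ if $p\le3$, where $C'=C'(d,p,A)$.*

For variance asymptotics we use the class $\Xi(k,r)$ of [12], where $k\in\{0,1,\dots\}$ and $r\ge0$. It consists of the measurable $\xi$, defined on locally finite sets, such that:

- $\xi$ is invariant under translations and orthogonal maps of $\mathbb R^d$;
- $\xi(y,\mathcal Y)=\xi(y,\mathcal Y\cap B_{\max(r,N_k(y,\mathcal Y))}(y))$;
- for each $\ell$, almost every point of $(\mathbb R^m)^\ell$ is a continuity point of the map $(y_1,\dots,y_\ell)\mapsto\xi(0,\{0,y_1,\dots,y_\ell\})$ on $(\mathbb R^d)^\ell$.

Given $\rho\in(0,\infty]$, put
$$\xi_n(y,\mathcal Y):=\xi(n^{1/m}y,n^{1/m}\mathcal Y)\mathbf 1\{N_k(y,\mathcal Y)<\rho\},\qquad H_n:=\sum_{i=1}^n\xi_n(Y_i,\mathcal Y_n),$$
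omitting the indicator if $\rho=\infty$. Then $\xi_n$ is a local score with
$$S(y,\mathcal Y)=B_{\max(rn^{-1/m},\,N_k(y,\mathcal Y))}(y).\tag{3.3}$$

From now on $\mathcal M$ may be any *countably $m$-rectifiable* Borel set. That is, it is covered, up to a null set for $m$-dimensional Hausdorff measure, by countably many Lipschitz images of $\mathbb R^m$. Let $\mu(dy)=\kappa(y)\,dy$ on $\mathcal M$.

Given $Y_1$, let $\mathcal H$ be a homogeneous Poisson process on $\mathbb R^m$ with intensity $\kappa(Y_1)$. Form $\mathcal H^t$ by deleting each point of $\mathcal H$ with probability $t$ and adding an independent Poisson process of intensity $t\kappa(Y_1)$. Define the add-one cost
$$D(\mathcal X):=\xi(0,\mathcal X\cup\{0\})+\sum_{x\in\mathcal X}\big[\xi(x,\mathcal X\cup\{0\})-\xi(x,\mathcal X)\big].$$
For $\mathcal X=\mathcal H$ the sum has a.s. finitely many nonzero terms, by Lemma 5.3.

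**Theorem 3.2** (Variance asymptotics and CLT). *Let $\kappa$ be any probability density on a countably $m$-rectifiable set, and let $\xi\in\Xi(k,r)$. Suppose the variables $(\xi_n^2\Lambda^3)(Y_1,\mathcal Y_n)$, $n>k$, are uniformly integrable. Then $ED(\mathcal H)^2<\infty$,*
$$\lim_{n\to\infty}n^{-1}\operatorname{Var}H_n=\sigma^2:=\int_0^1\operatorname{Cov}\big(D(\mathcal H),D(\mathcal H^t)\big)\,dt,\tag{3.4}$$
*and $n^{-1/2}(H_n-EH_n)$ converges in distribution to $\mathcal N(0,\sigma^2)$. Moreover, $\sigma^2>0$ if and only if $D(\mathcal H)$ is not a.s. constant.*

**Corollary 3.1.** *Let $\kappa$ and $\xi$ be as in the first sentence of Theorem 3.2, with $D(\mathcal H)$ not a.s. constant. Suppose that for some $q>2$, uniformly in $n>k$ and $t\ge1$,*
$$\langle\Lambda^{27}\rangle\le C,\qquad\langle\Lambda^{10}\mathbf 1\{|\xi_n|>t\}\rangle\le Ct^{-q}.\tag{3.5}$$
*Then (3.4) holds with $0<\sigma^2<\infty$, and $d_K(H_n)=O(\varepsilon_n(q))$.*

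**Remarks.** (i) (*The weights.*) Suppose $\Lambda$ has bounded moments of all orders. By Hölder's inequality, a bound on $\langle|\xi|^p\rangle$ then gives the moment condition in (3.1) for every smaller exponent. So an unweighted moment of any order $p>3$ gives the rate $n^{-1/2}$. By Lemma 4.3, this applies to $k$-nearest neighbor scores for every $\mu$ with no ties. We have not tried to optimize the powers of $\Lambda$.

(ii) (*Related work.*) Lemma 4.3 also covers the densities allowed in Theorems 3.2 and 3.3 of [12]. Thus Theorem 3.2 above contains Theorem 3.2 of [12], and the two limiting variances agree because they are limits of the same sequence. When the limiting variance is positive, Theorem 3.1 adds a rate to that result, and removes the logarithm from Theorem 3.3 of [12] under the same condition $p>3$. For sums of local scores it also improves the exponent of [15] for every $p\in(2,4)$.

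Trinh [17] dispenses with continuity for bounded, compactly supported densities on $\mathbb R^d$. Nondegeneracy of the add-one cost as a criterion for positive variance goes back to [11].

(iii) (*Optimality.*) If $S(x,\mathcal X)=\{x\}$ and $\mathcal X=\mathcal Y_n$, then $H$ is a sum of i.i.d. variables and (3.2) has the classical truncated moment form [6]. Bernoulli summands show that $n^{-1/2}$ cannot be improved.

For $2<p<3$, take summands $Z+\sqrt n\,B$, with $Z$ standard normal and $B$ an independent Bernoulli$(n^{-p/2})$ variable. Then (3.1) holds with a fixed $A$. At $H=0$, the error of the normal approximation is asymptotic to $\big(\Phi(-1)-\frac12+(2\pi)^{-1/2}\big)n^{1-p/2}$, and this constant is positive.

(iv) (*Scope.*) We do not treat variances of smaller order than $n$, marked points, or general metric spaces, all of which are allowed in [8]. Nor do we treat the general Poisson functionals of [15, 16].

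## 4. Geometrical preliminaries

The first lemma is a form of Stone's cone argument [14]; see also [2, 3].

**Lemma 4.1.** *There is $\tau=\tau(d)$ such that for every finite measure $\omega$ on $\mathbb R^d$, every $z\in\mathbb R^d$ and every $t>0$,*
$$\omega\{y:\omega(B_{|y-z|}(z))\le t\}\le t,\qquad\omega\{x:\omega(B_{|x-z|}(x))\le t\}\le\tau t.\tag{4.1}$$
*Hence, if $\mathcal Q$ is finite and $w(x,y):=\operatorname{card}(\mathcal Q\cap B_{|x-y|}(x))^{-2}$, then for $z\in\mathcal Q$,*
$$\sum_{y\in\mathcal Q}w(z,y)\le2,\qquad\sum_{x\in\mathcal Q}w(x,z)\le2\tau.\tag{4.2}$$

*Proof.* The first set in (4.1) is an increasing union of balls of measure at most $t$. For the second, cover $\mathbb R^d$ by $\tau$ cones with apex $z$, within each of which all angles are at most $\pi/3$. If $x$ lies in such a cone $V$, then $V\cap B_{|x-z|}(z)\subset B_{|x-z|}(x)$. So the part of the second set in $V$ is contained in an increasing union of sets of measure at most $t$.

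For (4.2), apply (4.1) to counting measure and use $i^{-2}=\int_1^\infty2t^{-3}\mathbf 1\{i\le t\}\,dt$ for $i\ge1$. ∎

For $b>0$ let $S_b(x):=\{y:n\mu(B_{|x-y|}(x))\le b\}$. This is a ball about $x$. A ball $S$ about $x$ is contained in it if and only if $n\mu(S)\le b$.

**Lemma 4.2.** *If $(\xi,S)$ is a local score, then so is $\big(\xi\mathbf 1\{n\mu(S)\le b\},\,S\cap S_b\big)$. In particular, the truncated score at $x$ depends only on $\mathcal X\cap S_b(x)$.*

*Proof.* Let $\mathcal X$ and $\mathcal X'$ agree on $S(x,\mathcal X)\cap S_b(x)$. If $S(x,\mathcal X)\subset S_b(x)$, there is nothing to prove. Otherwise they agree on $S_b(x)$. Then $S(x,\mathcal X')\not\subset S_b(x)$, since an inclusion would force $S(x,\mathcal X)=S(x,\mathcal X')$. Thus both truncated scores vanish, and both truncated balls equal $S_b(x)$. ∎

**Lemma 4.3.** *Let $S$ be given by (3.3). For either input, $\sup_n\langle\Lambda^q\rangle<\infty$ for all $q>0$ in each of these cases:*

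(a) *$r=0$ and $\mu$ has no ties;*

(b) *$k=0$ and $\kappa\in\mathbb P_b$;*

(c) *$\kappa\in\mathbb P_c$.*

*Proof.* Take binomial input and condition on $Y_1=x$. In case (a), $S$ contains at most $k+1$ points and $s\mapsto\mu(B_s(x))$ is continuous. So for $t<n$,
$$P(n\mu(S)>t)\le P(\operatorname{Bin}(n-1,t/n)<k)\le Ce^{-t/C}.$$

In cases (b) and (c), (2.1) shows that the size of $B_{tn^{-1/m}}(x)$ has $q$th moment $O(1+t^{mq})$. This settles (b). In case (c), (2.2) gives $P(n^{1/m}N_k>t)\le Ce^{-t^m/C}$ for $n>k$. Apply the Cauchy–Schwarz inequality on the events $\{t-1<n^{1/m}N_k\le t\}$ and sum over integers $t$.

For Poisson input, use the Mecke formula and Poisson tails in the same way. The extra event $\{N_k=\infty\}$ has probability $O(n^ke^{-n})$, and $\Lambda\le n+k$ on it. ∎

## 5. Moment bounds and weak convergence lemmas

Fix an integer $\nu\ge n$. Consider an array $(X_j^i)$ of independent entries, with rows $1\le i\le10$ and columns $1\le j\le\nu$. Each entry is a point with law $\mu$ with probability $n/\nu$, and is empty otherwise. Averages $\langle\cdot\rangle$ now refer to the points of one row, which form a copy of $\mathcal Y_n$ when $\nu=n$. Let $\mathcal Q$ be the set of all points in the array. Permuting entries within columns preserves the law of the array.

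A *selection* $s$ is a nonrandom choice of one row in each column. It defines a point set $\mathcal X^s$ and a sum $H(s)=\sum_{x\in\mathcal X^s}\xi(x,\mathcal X^s)$. A *first difference in column $j$* is $H(s)-H(s')$, where $s$ and $s'$ differ only in column $j$. A *second difference in columns $j,l$* is the change in such a first difference when the row selected in column $l\ne j$ is changed.

**Lemma 5.1.** *Let $(\xi,S)$ be a local score. For all $j\ne l$, let $a_j$ and $a_{jl}$ be first differences in column $j$, let $a'_{jl}$ be a first difference in column $l$, and let $c_{jl}$ be a second difference in columns $j,l$. The selections involved are arbitrary. Then, with $C=C(d)$,*
$$\sum_jE|a_j|^p\le Cn\langle|\xi|^p\Lambda^{2p-1}\rangle,\qquad1\le p\le3,\tag{5.1}$$
$$\sum_{j\ne l}E\big[c_{jl}^2+|a_{jl}c_{jl}|\big]\le Cn\langle\xi^2\Lambda^6\rangle,\tag{5.2}$$
$$\sum_{j\ne l}E|a_{jl}c_{jl}a'_{jl}|\le Cn\langle|\xi|^3\Lambda^{10}\rangle.\tag{5.3}$$

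*Proof.* Let $w(x,j)$ be the sum of the weights $w(x,y)$ of Lemma 4.1 over the points $y$ in column $j$. Put $w_{jl}:=\sum_{x\in\mathcal Q}w(x,j)w(x,l)$. By (4.2),
$$\sum_{x\in\mathcal Q}w(x,j)\le20\tau,\qquad\sum_lw_{jl}\le40\tau.\tag{5.4}$$

Fix a selection $s$. For $x\in\mathcal X^s$, write $\xi(x)$ for its score and put $\Lambda_*(x):=\operatorname{card}(\mathcal Q\cap S(x,\mathcal X^s))$. Let $I_j(x)$ indicate that column $j$ has a point in $S(x,\mathcal X^s)$. Then
$$\sum_jI_j(x)\le\Lambda_*(x),\qquad w(x,j)\ge\Lambda_*(x)^{-2}\ \text{ if }I_j(x)=1.\tag{5.5}$$
Given the selected entries, the number of unselected points in the ball is binomial with mean $9n\mu(S)$. Hence, for $0\le q\le10$,
$$E\sum_{x\in\mathcal X^s}|\xi(x)|^p\Lambda_*(x)^q\le Cn\langle|\xi|^p\Lambda^q\rangle.\tag{5.6}$$

If $I_j(x)=0$, then changing $s$ in column $j$ leaves $x$ selected and alters neither its score nor its ball. Such terms therefore cancel in pairs in any difference in column $j$. In a second difference, first cancel the terms with $I_j(x)=0$, and then the remaining terms with $I_l(x)=0$. The second pairing preserves the ball, and so preserves $I_j(x)$. Consequently $|a_j|$ is at most the sum over two selections of $\sum_x|\xi|I_j$, and $|c_{jl}|$ is at most the sum over four selections of $\sum_x|\xi|I_jI_l$.

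Hölder's inequality with weights $w(x,j)$ or $w(x,j)w(x,l)$, together with (5.4) and (5.5), gives
$$\Big(\sum_x|\xi|I_j\Big)^p\le C\sum_x|\xi|^p\Lambda_*^{2p-2}I_j,\qquad\Big(\sum_x|\xi|I_jI_l\Big)^2\le C\sum_x\xi^2\Lambda_*^4I_jI_l .$$
Next, for $u,u',v\ge0$ and $\theta>0$ we have $uv\le\theta u^2+\theta^{-1}v^2$ and $uu'v\le\theta(u^3+u'^3)+\theta^{-2}v^3$. Taking $\theta=w(x,j)w(x,l)$ gives
$$|a_{jl}|\sum_x|\xi|I_jI_l\le w_{jl}a_{jl}^2+\sum_x\xi^2\Lambda_*^4I_jI_l,$$
$$|a_{jl}a'_{jl}|\sum_x|\xi|I_jI_l\le w_{jl}\big(|a_{jl}|^3+|a'_{jl}|^3\big)+\sum_x|\xi|^3\Lambda_*^8I_jI_l .$$

Each term on the right of these four inequalities involves only one selection or one first difference. The set $\mathcal Q$, the columns as sets, and the weights $w_{jl}$ are invariant under permutations within columns. So in the expectation of each term we may replace the selection by row 1, or the first difference by a fixed first difference in the same column.

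Now sum over $j$ and $l$. The terms containing $\xi$ are bounded by (5.5) and (5.6), which already proves (5.1). The terms containing $w_{jl}$ are bounded by (5.4) and (5.1). ∎

The next identity is a version of those in [3, 7].

**Lemma 5.2.** *Let $Z=(Z_1,\dots,Z_\nu)$ have independent coordinates, and let $Z'$ be an independent copy. Let $Z^j$ be $Z$ with $Z_j$ replaced by $Z_j'$, and let $Z^{[j]}$ be $Z$ with its first $j$ coordinates so replaced. For square integrable $F(Z)$ and $G(Z)$,*
$$\operatorname{Cov}(F,G)=\frac12\sum_jE\big[(F(Z)-F(Z^j))(G(Z^{[j-1]})-G(Z^{[j]}))\big].\tag{5.7}$$

*Proof.* We have $\operatorname{Cov}(F,G)=\sum_jE[F(Z)(G(Z^{[j-1]})-G(Z^{[j]}))]$. Average the $j$th term with its image under the exchange of $Z_j$ and $Z'_j$. ∎

The Efron–Stein inequality $\operatorname{Var}F\le\frac12\sum_jE(F(Z)-F(Z^j))^2$ follows. If $H$ and $H'$ are the sums of local scores $\xi$ and $\xi'$ with the same balls, then (5.1), (5.7) and Hölder's inequality give
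$$\operatorname{Var}H\le Cn\langle\xi^2\Lambda^3\rangle,\qquad|\operatorname{Cov}(H,H')|\le Cn\langle|\xi|^3\Lambda^5\rangle^{1/3}\langle|\xi'|^{3/2}\Lambda^2\rangle^{2/3}.\tag{5.8}$$

For a function $F$ of row 1, let $\Delta_j^{(i)}F$ be $F$ minus its value after $X_j^1$ is replaced by $X_j^i$. Put $\tilde\Delta_jF:=F(Z^{[j-1]})-F(Z^{[j]})$, where $Z$ and $Z'$ are rows 1 and 2.

The rest of this section is in the setting of Theorem 3.2, with $\nu=n$. For $K>r$ let $\xi^K:=\xi\mathbf 1\{N_k\le K\}$. Let $D^K$ and $H_n^K$ be the corresponding add-one cost and sum. Note that $\xi^K(x,\mathcal X)$ depends only on $\mathcal X\cap B_K(x)$, so $D^K(\mathcal X)$ depends only on $\mathcal X\cap B_{2K}(0)$.

**Lemma 5.3.** (i) *Almost surely, $D(\mathcal H)$ is a finite sum and $D^K(\mathcal H)=D(\mathcal H)$ for all large $K$.*

(ii) *Suppose $r=0$ and $k\ge1$. For any $s>0$ and $0<\epsilon<1/2$, with positive probability,*
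$$D(\mathcal H)=\xi(0,\mathcal H\cup\{0\})\quad\text{and}\quad s<N_1(0,\mathcal H)\le N_k(0,\mathcal H)<(1+\epsilon)s .$$

*Proof.* Cover $\mathbb R^m$ by finitely many cones with apex $0$ and nonempty interior, within each of which all angles are at most $\pi/6$. If $x,x'$ lie in one cone and $0<|x'|<\sqrt3|x|$, then $|x-x'|<|x|$.

Almost surely each cone contains $k+1$ points of $\mathcal H$. Hence all but finitely many $x\in\mathcal H$ satisfy $\max(r,N_k(x,\mathcal H))<|x|$. Adding the origin changes neither $\xi$ nor $\xi^K$ at such $x$. This gives (i).

With positive probability, $B_s(0)$ contains no point of $\mathcal H$ and each cone contains $k+1$ points in the shell $s<|x|<(1+\epsilon)s$. Then $N_k(x,\mathcal H)<|x|$ for every $x\in\mathcal H$, which gives (ii). ∎

**Lemma 5.4.** *The sequences $n^{1/m}N_k(Y_1,\mathcal Y_n)$ and $\Lambda(Y_1,\mathcal Y_n)$, $n>k$, are tight. Let $(\mathcal G,\mathcal G^t)$ be an independent copy of $(\mathcal H,\mathcal H^t)$. If $j/n\to t\in(0,1)$, then*
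$$\big(\Delta_j^{(2)}H_n^K,\ \tilde\Delta_jH_n^K\big)\xrightarrow{\ \mathcal D\ }\big(D^K(\mathcal H)-D^K(\mathcal G),\ D^K(\mathcal H^t)-D^K(\mathcal G^t)\big).$$

*Proof.* We use the existence of approximate tangent spaces [1, Theorem 2.83]. For $\mu$-a.e. $y$ we have $0<\kappa(y)<\infty$, and there is an $m$-dimensional subspace $T_y$ such that $n\mu(y+n^{-1/m}\,\cdot\,)$ converges vaguely to $\kappa(y)$ times Lebesgue measure on $T_y$. In particular $n\mu(B_{sn^{-1/m}}(y))\to\kappa(y)\omega_ms^m$ for each $s>0$. This implies both tightness assertions.

Condition on $X_j^1=y$ and $X_j^2=y'$, two distinct points of this kind. Put
$$\mathcal A:=\{X_i^1:i\ne j\},\qquad\mathcal B:=\{X_i^2:i<j\}\cup\{X_i^1:i>j\}.$$
Once $Kn^{-1/m}<\rho$, we have
$$\Delta_j^{(2)}H_n^K=D^K(n^{1/m}(\mathcal A-y))-D^K(n^{1/m}(\mathcal A-y')).$$
The same formula with $\mathcal B$ in place of $\mathcal A$ gives $\tilde\Delta_jH_n^K$.

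Consider the three independent samples $\{X_i^1\}_{i<j}$, $\{X_i^2\}_{i<j}$ and $\{X_i^1\}_{i>j}$. Their counts in the balls of radius $2Kn^{-1/m}$ about $y$ and $y'$ converge jointly to six independent Poisson variables. Given the counts, the rescaled points are independent, with laws converging weakly to the uniform laws on $T_y\cap B_{2K}(0)$ and $T_{y'}\cap B_{2K}(0)$. By Skorokhod's theorem we may assume that the counts are eventually constant and that the rescaled points converge. The limits at $y$ are Poisson processes with intensities $t\kappa(y)$, $t\kappa(y)$ and $(1-t)\kappa(y)$, and likewise at $y'$.

Almost surely no two limit points, the origin included, are at distance exactly $K$. Also, the displacements from any one of these points to any set of the others have a joint density on a power of the tangent space. The invariance and continuity properties of $\xi$ therefore show that $D^K$ is a.s. continuous at the limit configurations. Rotating the tangent spaces onto $\mathbb R^m$ and integrating over $y,y'$ completes the proof. ∎

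## 6. Proofs of Theorems 3.1 and 3.2

### 6.1. Proof of Theorem 3.1

It suffices to prove (3.2) for one row of the array, with a constant independent of $\nu$. The case $\nu=n$ is binomial input.

For Poisson input, fix $n$ and let $\nu\to\infty$. At a configuration of $i\le\nu$ points, the law of a row has density
$$\frac{\nu!}{(\nu-i)!\,\nu^i}\,(1-n/\nu)^{\nu-i}e^n$$
with respect to the law of $\mathcal P_n$. This is at most $e^n$ and tends to $1$. So the averages in (3.1) and (3.2) converge, and the law of $H$ converges in total variation. By (5.8) and Fatou's lemma, $H$ is square integrable under $\mathcal P_n$. Its mean and variance then converge by dominated convergence, and the bound passes to the limit.

We may assume that $p\le3$, that $n$ is large and that $\beta$ is small. Constants depend only on $d$, $p$ and $A$.

**Step 1: truncation.** Put $b:=n^{1/12}$ and
$$\xi_{(1)}:=\xi\mathbf 1\{|\xi|>\sqrt n\},\qquad\xi_{(2)}:=\xi\mathbf 1\{|\xi|\le\sqrt n,\ n\mu(S)>b\},\qquad\xi_{(0)}:=\xi-\xi_{(1)}-\xi_{(2)}.$$
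These are local scores with the balls $S$. Denote their sums by $H_{(1)}$, $H_{(2)}$ and $H_{(0)}$.

Since $\langle\Lambda^3\mathbf 1\{\Lambda>b\}\rangle\le Ab^{-24}=An^{-2}$, we have by (5.8)
$$P(H_{(2)}\ne0)\le A/n,\qquad E|H_{(2)}|\le An^{-1/2},\qquad\operatorname{Var}H_{(2)}\le C.$$
The definition of $\beta$ gives $\langle|\xi_{(0)}|^3\Lambda^{10}\rangle\le\sqrt n\,\beta$ and $\langle|\xi_{(1)}|^{3/2}\Lambda^2\rangle\le n^{-1/4}\beta$. With (5.8), it also gives
$$P(H_{(1)}\ne0)\le\beta,\qquad E|H_{(1)}|\le\sqrt n\,\beta,\qquad\operatorname{Var}H_{(1)}+|\operatorname{Cov}(H_{(0)},H_{(1)})|\le Cn\beta.$$
Hence the ratio of the standard deviations of $H_{(0)}$ and $H$ is $1+O(\beta+n^{-1/2})$. It follows that $\operatorname{Var}H_{(0)}\ge n/(2A)$ and
$$d_K(H)\le d_K(H_{(0)})+C(\beta+n^{-1/2}).$$

Let $W:=(H_{(0)}-EH_{(0)})/\sqrt{\operatorname{Var}H_{(0)}}$, evaluated on row 1. From now on all differences are those of $W$, and we write $\Delta_j^{(i)}$ and $\tilde\Delta_j$ for $\Delta_j^{(i)}W$ and $\tilde\Delta_jW$. Lemma 5.1 gives
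$$\sum_jE|a_j|^p\le Cn^{1-p/2},\qquad\sum_jEa_j^2+\sum_{j\ne l}E\big[c_{jl}^2+|a_{jl}c_{jl}|\big]\le C,\tag{6.1}$$
$$\sum_jE|a_j|^3+\sum_{j\ne l}E|a_{jl}c_{jl}a'_{jl}|\le C\beta.\tag{6.2}$$

**Step 2: a graph on the columns.** Join two distinct columns if one contains a point $x$ and the other a point $y$ with $y\in S_b(x)$. Let $\Gamma$ be one plus the maximum degree of this graph. The graph is invariant under permutations within columns.

By Lemma 4.2, the score $\xi_{(0)}$ of a selected point depends only on its own column and the adjacent ones. Therefore:

(L) *A first difference in column $j$ depends only on the entries selected in columns within graph distance 2 of $j$.*

Given a point $x$ of the array, count the points $y$ in other columns with $y\in S_b(x)$ or $x\in S_b(y)$. By (4.1) this count is binomial with mean at most $10(1+\tau)b$. Chernoff's inequality and a union bound give $P(\Gamma>Cb)\le10n2^{-b}$.

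Also $\Gamma\le1+\operatorname{card}\mathcal Q$, and $\operatorname{card}\mathcal Q$ has $q$th moment $O(n^q)$ for each $q$. Since $b^6=\sqrt n$, the Cauchy–Schwarz inequality on the event $\{\Gamma>Cb\}$ shows that
$$E[F\Gamma^6]\le C\sqrt n\,EF+C/n\qquad\text{whenever }0\le F\le C(1+\operatorname{card}\mathcal Q)^5.\tag{6.3}$$

**Step 3: Stein's equation.** Fix $z$. Let $f$ be the bounded solution of
$$f'(v)=vf(v)+\mathbf 1\{v\le z\}-\Phi(z),$$
with $f'(z)$ defined by this equation. The function $vf(v)$ is increasing and bounded by $1$ in absolute value [4, Lemma 2.3]. So there is a measure $\pi$ of mass at most $3$ such that
$$|f'(v)-f'(v')|\le\int\mathbf 1\{|v-y|\le|v-v'|\}\,\pi(dy).\tag{6.4}$$

Put $T:=\frac12\sum_j\tilde\Delta_j\Delta_j^{(2)}$. By (5.7), $ET=1$ and
$$E[Wf(W)]=\frac12\sum_jE\big[\tilde\Delta_j\big(f(W)-f(W-\Delta_j^{(2)})\big)\big].$$
Using (6.4), we obtain
$$\big|E[Wf(W)]-E[f'(W)T]\big|\le\frac12\int\sum_lE\big[|\tilde\Delta_l\Delta_l^{(2)}|\,\mathbf 1\{|W-y|\le|\Delta_l^{(2)}|\}\big]\,\pi(dy).$$

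Now apply (5.7) again, with $Z_j=(X_j^1,X_j^2)$ and $Z_j'=(X_j^3,X_j^4)$. Writing $R_l:=T(Z^{[l-1]})-T(Z^{[l]})$, we get
$$\big|E[f'(W)T]-Ef'(W)\big|=|\operatorname{Cov}(f'(W),T)|\le\frac12\int\sum_lE\big[|R_l|\,\mathbf 1\{|W-y|\le|\Delta_l^{(3)}|\}\big]\,\pi(dy).$$

Since $P(W\le z)-\Phi(z)=E[f'(W)-Wf(W)]$, it remains to prove that
$$\sup_y\sum_lE\big[G_l\mathbf 1\{|W-y|\le U_l\}\big]\le C(\beta+n^{-1/2})\tag{6.5}$$
for each of the two families
$$(G_l,U_l)=\big(|\tilde\Delta_l\Delta_l^{(2)}|,\ |\Delta_l^{(2)}|\big)\qquad\text{and}\qquad(G_l,U_l)=\big(|R_l|,\ |\Delta_l^{(3)}|\big).$$

We record three properties of these families.

First, expand $2R_l$ as a sum over $j$. The term $j=l$ consists of two products of first differences in column $l$. Each term $j\ne l$ is a sum of two products, each of a first difference in column $j$ and a second difference in columns $j,l$. So (6.1) and (6.2) give, for both families,
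$$\sum_lEG_l\le C,\qquad\sum_lE[G_lU_l]\le C\beta.\tag{6.6}$$

Second, $G_l$ and $U_l$ are functions of rows 1–4. By (L), only those $j$ within distance 2 of $l$ contribute to $R_l$. So $G_l$ and $U_l$ are unchanged by a permutation within any column outside the set $J_l$ of columns at distance at most 4 from $l$. Note that $\operatorname{card}J_l\le\Gamma^4$.

Third, $G_l=0$ if column $l$ contains no point, and every first difference is bounded by $C\operatorname{card}\mathcal Q$. Hence $\sum_lG_l(U_l+1)\le C(1+\operatorname{card}\mathcal Q)^5$.

**Step 4: a concentration inequality.** Let $\delta:=K_0n^{-1/2}$. By (6.1), we can choose the constant $K_0\ge1$ so that
$$\sum_jE\big[(\Delta_j^{(5)})^2\mathbf 1\{|\Delta_j^{(5)}|>\delta\}\big]\le CK_0^{2-p}\le1 .$$
Let $\phi_j:=\max(-\delta,\min(\delta,\Delta_j^{(5)}))$, and put
$$V:=\sum_j\phi_j,\qquad Q:=\sum_j\phi_j^2,\qquad\Psi:=(1-2Q)_+ .$$
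These are functions of rows 1 and 5. By (L), a permutation within one column changes $V$ by at most $2\delta\Gamma^2$ and $Q$ by at most $\delta^2\Gamma^2$. We claim that
$$EV^2\le C,\qquad E\Psi\le C\delta.\tag{6.7}$$

Let $\theta_j$ exchange rows 1 and 5 in column $j$, so that $\phi_j\circ\theta_j=-\phi_j$. For $j\ne l$, this antisymmetry gives
$$E[\phi_j\phi_l]=\tfrac14E\big[(\phi_j-\phi_j\circ\theta_l)(\phi_l-\phi_l\circ\theta_j)\big].$$
Each factor on the right is bounded in absolute value by that of a second difference. Thus (6.1) yields $EV^2\le C$.

The Efron–Stein inequality for $W$ gives $\sum_jE(\Delta_j^{(5)})^2\ge2$, so $EQ\ge1$. Apply the same inequality to $Q$, resampling rows 1–5 from rows 6–10. Columns without points contribute nothing, so by (6.3),
$$E\Psi\le P(Q<1/2)\le4\operatorname{Var}Q\le2\delta^4E[\Gamma^4\operatorname{card}\mathcal Q]\le C\delta.$$
This proves (6.7).

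Fix $l$ and $y$, and drop the subscript $l$. Put
$$u:=U+\delta,\qquad\chi:=\mathbf 1\{|W-y|\le U\},\qquad g(v):=\max(-u,\min(u,v-y)).$$
The function $g$ is nondecreasing. When $\chi=1$ it has slope one on $[W-\delta,W+\delta]$. Hence, in all cases,
$$\phi_j\big(g(W)-g(W-\Delta_j^{(5)})\big)\ge\chi\phi_j^2 .$$
The event $\{j\notin J\}$ is invariant under $\theta_j$, and on it $\theta_j$ fixes $G$ and $u$. Therefore
$$E\big[Gg(W)\phi_j\mathbf 1\{j\notin J\}\big]=\tfrac12E\big[G\phi_j\big(g(W)-g(W-\Delta_j^{(5)})\big)\mathbf 1\{j\notin J\}\big]\ge\tfrac12E\big[G\chi\phi_j^2\mathbf 1\{j\notin J\}\big].$$
Sum over $j$, and restore the at most $\Gamma^4$ terms with $j\in J$ using $|g|\le u$ and $|\phi_j|\le\delta\le u$. This gives
$$\tfrac12E[G\chi Q]\le E[Gu|V|]+2\delta E[Gu\Gamma^4].$$
Since $1\le2Q+\Psi$, we conclude that
$$E[G\chi]\le4E[Gu|V|]+8\delta E[Gu\Gamma^4]+E[G\Psi].\tag{6.8}$$

It remains to separate $G$ from $V$ and $\Psi$. Let $F$ be $G$ or $Gu$. Let $F'$ be a function of rows 1–5 which changes by at most $\eta\Gamma^2$ under a permutation within one column. Apply (5.7) with $Z$ consisting of rows 1–5 and $Z'$ of rows 6–10. We have $F(Z)=F(Z^j)$ unless $j\in J$, and both $J$ and $\Gamma$ are invariant under exchanging $Z_j$ and $Z'_j$. So
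$$\operatorname{Cov}(F,F')\le\frac\eta2\sum_jE\big[(F(Z)+F(Z^j))\,\Gamma^2\,\mathbf 1\{j\in J\}\big]\le\eta E[F\Gamma^6].$$
Use this with $(F,F',\eta)=(Gu,|V|,2\delta)$ and with $(G,\Psi,2\delta^2)$. By (6.7) and $\delta\le u$, the bound (6.8) becomes
$$E[G\chi]\le CE[Gu]+C\delta E[Gu\Gamma^6].$$

Finally, sum over $l$ and apply (6.3) to $\sum_lG_l(U_l+\delta)$. By (6.6), the left side of (6.5) is at most
$$C\sum_lE[G_l(U_l+\delta)]+C/n\le C(\beta+n^{-1/2}).$$
This proves (3.2). The last assertion of the theorem follows from $\min(1,v)\le v^{p-2}$ for $v\ge0$ and $2<p\le3$. ∎

### 6.2. Proof of Theorem 3.2

Take $\nu=n$, so that all first differences of a given sum have the same law. For $K\ge1$ put
$$\xi_n':=\xi_n\mathbf 1\{|\xi_n|\le K,\ n\mu(S)\le K\},\qquad\xi_n'':=\xi_n-\xi_n',$$
with sums $H_n'$ and $H_n''$. Uniform integrability and the tightness in Lemma 5.4 give
$$\epsilon(K):=\sup_{n>k}\langle(\xi''_n)^2\Lambda^3\rangle\to0\qquad\text{as }K\to\infty .$$
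By Lemma 4.2, $\xi'_n$ is a bounded local score with balls $S\cap S_K$. Their size is at most $K+1$ plus a conditionally binomial variable of mean at most $K$. So for fixed $K$, all moments of this size are bounded in $n$.

By (5.1), the first differences of $H_n'$ have bounded third moments, and those of $H_n''$ have second moment at most $C\epsilon(K)$. Hence the squared first differences of $H_n$ are uniformly integrable.

Again by (5.1), the first differences of $H_n-H_n^K$ have second moment at most
$$C\big\langle\xi_n^2\Lambda^3\mathbf 1\{n^{1/m}N_k>K\}\big\rangle,$$
which tends to zero uniformly in $n$ as $K\to\infty$. Combining this with Lemmas 5.3(i) and 5.4, we find that if $j/n\to t\in(0,1)$, then
$$\big(\Delta_j^{(2)}H_n,\ \tilde\Delta_jH_n\big)\xrightarrow{\ \mathcal D\ }\big(D(\mathcal H)-D(\mathcal G),\ D(\mathcal H^t)-D(\mathcal G^t)\big).$$
By Fatou's lemma, $D(\mathcal H)-D(\mathcal G)$ is square integrable, and by independence so is $D(\mathcal H)$. Uniform integrability gives
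$$\tfrac12E\big[\Delta_j^{(2)}H_n\,\tilde\Delta_jH_n\big]\to\operatorname{Cov}\big(D(\mathcal H),D(\mathcal H^t)\big).$$
By (5.7), $n^{-1}\operatorname{Var}H_n$ is the integral over $t\in(0,1)$ of the left side with $j=\lceil nt\rceil$. Bounded convergence now proves (3.4).

Given $Y_1$ and the retained points, $\mathcal H$ and $\mathcal H^t$ are i.i.d. The integrand in (3.4) is therefore the variance of a conditional expectation, and is nonnegative. For fixed $K$, $P(D^K(\mathcal H^t)\ne D^K(\mathcal H))\to0$ as $t\downarrow0$. By Lemma 5.3(i), $D(\mathcal H^t)\to D(\mathcal H)$ in probability, and hence in $L^2$, since these variables have the same law. So the integrand tends to $\operatorname{Var}D(\mathcal H)$ as $t\downarrow0$. This proves the criterion for $\sigma^2>0$.

If $\sigma^2=0$, the central limit theorem follows from Chebyshev's inequality. Suppose $\sigma^2>0$. By (5.8), $n^{-1}\operatorname{Var}H_n''\le C\epsilon(K)$. So for large $K$, all limit points of $(n^{-1}\operatorname{Var}H_n')^{1/2}$ lie within $C\epsilon(K)^{1/2}<\sigma/2$ of $\sigma$. Theorem 3.1 then applies to $(\xi_n',S\cap S_K)$ and gives $d_K(H_n')\to0$. Letting $K\to\infty$ completes the proof. ∎

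*Proof of Corollary 3.1.* By (3.5), $\langle|\xi_n|^p\Lambda^{10}\rangle$ is bounded for any $p\in(2,\min(q,3))$. So Theorem 3.2 applies and gives $\sigma^2>0$, and (3.1) holds for large $n$. Integrating the tail bound in (3.5), we obtain
$$\beta\le Cn^{-1/2}\Big(1+\int_1^{\sqrt n}t^{2-q}\,dt\Big)+C\int_{\sqrt n}^\infty t^{1-q}\,dt=O(\varepsilon_n(q)).\qquad∎$$

## 7. Proofs of Theorems 2.1 and 2.2

### 7.1. Proof of Theorem 2.1

By (2.3), spheres of radius less than $\rho_1$ about points of $\mathcal K$ are $\mu$-null. We may therefore redefine $\zeta_k$ to be zero where it is infinite, without changing $\hat m_{k,\rho}$ almost surely. Then $\xi:=\zeta_k$ lies in $\Xi(k,0)$ and $H_n=n\hat m_{k,\rho}$. By Lemma 4.3(c), all moments of $\Lambda$ are bounded.

We check (3.5), adapting Lemma 7.2 of [12]. Condition on $Y_1=y$ and $N_k=s<\rho$. Then $\Lambda=k+1+n\mu(B_s(y))$ is determined, and the $k-1$ nearer points are i.i.d. with law $\mu(\,\cdot\mid B_s(y))$. If $\zeta_k>t>k$, then $N_1>s(1-k/t)$, so all these points lie outside $B_{s(1-k/t)}(y)$. By (2.2) and (2.3), this has conditional probability at most $(C/t)^{k-1}$. Thus (3.5) holds with $q=k-1\ge3$.

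On the event in Lemma 5.3(ii),
$$D(\mathcal H)\ge\frac{k-2}{(k-1)\log(1+\epsilon)}.$$
Since $\epsilon$ is arbitrary, $D(\mathcal H)$ is not a.s. constant. Corollary 3.1 now gives the variance limit, its positivity and the rates. As $\zeta_k$ is scale invariant, the law of $(D(\mathcal H),D(\mathcal H^t))$ depends only on $k$, $m$ and $t$. So $\sigma^2$ depends only on $k$ and $m$.

By (2.2), $P(\hat m_k\ne\hat m_{k,\rho})\le Cne^{-n/C}$, which transfers the rates to $\hat m_k$.

Finally, let $p=5/2$. The Doob martingale increments of $H_n$ are conditional expectations of first differences, so they are bounded in $L^p$ by (5.1). Burkholder's inequality gives $E|H_n-EH_n|^p\le Cn^{p/2}$. By the Borel–Cantelli lemma, $\hat m_k-E\hat m_{k,\rho}\to0$ a.s. Theorem 2.1 of [12] states that $\hat m_k\to m$ in probability when $\kappa\in\mathbb P_c$ and $k\ge4$. Hence $E\hat m_{k,\rho}\to m$, and $\hat m_k\to m$ a.s. ∎

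### 7.2. Proof of Theorem 2.2

Both scores lie in $\Xi(1,0)$, with the value zero when there is no other point. We take $\rho=\infty$. By Lemma 4.3(a), all moments of $\Lambda$ are bounded. Put $M:=n^{1/m}N_1(Y_1,\mathcal Y_n)$.

By (2.1), $P(M\le t)\le Ct^m$. Also, a.s. on $\{M\le1\}$, we have $\Lambda\le C$. So the Rényi score $M^\alpha$ satisfies (3.5) with $q=m/|\alpha|>2$.

For $s\le\operatorname{diam}\mathcal K$, partition $\mathcal K$ into at most $Cs^{-m}$ sets of diameter at most $s$, with masses $p_i$. Then
$$P(N_1>s)\le\sum_ip_i(1-p_i)^{n-1}\le Cs^{-m}/n .$$
Hence $P(M>t)\le Ct^{-m}$, and $\log M$ has bounded moments of all orders. By the Cauchy–Schwarz inequality, the Shannon score satisfies (3.5) with $q=4$.

Each score is a strictly monotone function of $N_1$. Applying Lemma 5.3(ii) with $s=1$ and with $s=2$ shows that $D(\mathcal H)$ is not a.s. constant. Corollary 3.1 completes the proof. ∎
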